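\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\l{\lambda}
\def\a{\alpha}
\def\g{\gamma}
\def\s{\sigma}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Hg{\mathcal{H}_\gamma}
\def\mm{\mathfrak{m}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\arcosh{\operatorname{arcosh}}

\begin{document}

\title{Sharp convexity bounds for the periodic and the Dirichlet Toda lattice, with an application to Nekhoroshev stability on the entire phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Toda Hamiltonian, with periodic or Dirichlet boundary conditions, is shown to have a positive definite Hessian on the whole closed quadrant of the actions. The minimum of its smallest eigenvalue over an energy surface is determined up to absolute constants, for every energy and every number of particles. The proof writes the Hessian as a sum of squares and estimates the terms by potential theory on a comb domain. As an application, Nekhoroshev estimates hold uniformly for all initial data of bounded energy, including those for which some actions vanish.
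\end{abstract}

\section{Introduction}

We study the Toda lattice with two kinds of boundary conditions. The periodic lattice with $N\ge2$ particles has the Hamiltonian
\[
H_{Toda}=\frac12\sum_{j=1}^Np_j^2+\a^2\sum_{j=1}^Ne^{q_j-q_{j+1}},\qquad q_{N+1}=q_1,
\]
which we restrict to $\sum q_j=\sum p_j=0$. The Dirichlet lattice with $N'\ge2$ moving particles has the Hamiltonian
\[
H^{(D)}_{Toda}=\frac12\sum_{j=1}^{N'}p_j^2+\g^2\sum_{j=0}^{N'}e^{q_j-q_{j+1}},\qquad q_0=q_{N'+1}=0 .
\]
Here $\a,\g>0$. Both systems have global Birkhoff coordinates $(x_k,y_k)$ \cite{HK2,H1}. In these coordinates the Hamiltonians are real analytic functions $H_\a(I)$ and $\Hg(I)$ of the actions $I_k=(x_k^2+y_k^2)/2$, which fill the closed quadrants $\R_{\ge0}^{N-1}$ and $\R_{\ge0}^{N'}$.

Perturbation theory requires information on the Hessians of these functions. Henrici \cite{H1} showed that the Hessian of $\Hg$ is positive definite at $I=0$. He deduced that the KAM theorem applies on an open dense set and Nekhoroshev's theorem near the origin. Positive definiteness on the \emph{open} quadrant is due to Henrici and Kappeler \cite{HK3} for $H_\a$ and to Henrici \cite{H2} for $\Hg$. These results give no value for the convexity constant. Away from the origin they also leave out the faces of the quadrant, that is, the motions in which some of the nonlinear modes are not excited.

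Our main result covers the closed quadrant and gives the exact order of the convexity constant. For $E\ge0$ put
\[
\ell=\log\big(1+E^{1/3}\big),\qquad \mm(N,E)=\frac1{N(1+\ell)(1+N\ell)} .
\]

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $N'\ge2$, $\g>0$, $E\ge0$, and let $\Sigma_E$ be the set of all $I\in\R^{N'}_{\ge0}$ with $\Hg(I)-\Hg(0)=\g^2E$. Then
\[
c\,\mm(N',E)\ \le\ \min_{I\in\Sigma_E}\ \min_{|\xi|=1}\ \langle\partial_I^2\Hg(I)\xi,\xi\rangle\ \le\ C\,\mm(N',E).
\]
The same holds for the periodic lattice, with $H_\a$, $\a$, $\R_{\ge0}^{N-1}$ and $\mm(N,E)$.
\end{theorem}

There are thus three regimes. With $\asymp$ denoting equality up to absolute factors,
\[
\mm(N,E)\asymp\begin{cases}N^{-1},&E\le N^{-3},\\ N^{-2}E^{-1/3},&N^{-3}\le E\le1,\\ N^{-2}\log^{-2}(1+E),&E\ge1.\end{cases}
\]
In particular, at fixed positive energy per particle the convexity constant has the order $(N\log N)^{-2}$.

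\begin{cor}\label{nondeg}
For both lattices the frequency map is injective on the closed quadrant. The Kolmogorov and the isoenergetic nondegeneracy conditions hold at every point of it, and they also hold for the restriction of the Hamiltonian to any face of positive dimension.
\end{cor}

Convexity on the faces removes the exceptional set from Nekhoroshev's theorem.

\begin{theorem}\label{nekh}
Let $H_0$ be $H_{Toda}^{(D)}$ with $n=N'$, or $H_{Toda}$ with $n=N-1\ge2$. Fix $E_0$, a complex neighborhood $\mathcal U$ of the compact set $\{H_0\le E_0+1\}$, and $0<b\le\frac1{2n}$. Put $a=\frac{1-2b}{2n-2}$. There are $\e_0,c,C>0$ such that the following holds. If $f$ is holomorphic on $\mathcal U$, real at real points, and $|f|\le\e\le\e_0$, then every solution of $H_0+f$ starting in $\{H_0\le E_0\}$ satisfies
\[
|I(t)-I(0)|\le C\e^b\qquad\text{for }|t|\le\exp(c\e^{-a}).
\]
\end{theorem}

\begin{remark}
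The choice $b=\frac1{2n}$ gives the classical exponents $a=b=\frac1{2n}$. What is new in Theorem \ref{nekh} is its domain of validity. Its constants depend on all the fixed data, including $n$, and we do not claim that the exponents are optimal. For refinements of the exponents in the general theory see \cite{ZZ,Opt}.
\end{remark}

Theorem \ref{main} comes from a pointwise inequality for the periodic lattice. Let $\Delta(\l)$ be the discriminant of the associated Jacobi matrix. Let $h_k$ be the maximum of $\arcosh|\Delta/2|$ on the $k$-th spectral gap, so that $h_k=0$ exactly when $I_k=0$.

\begin{theorem}\label{pointwise}
There is an absolute constant $c>0$ such that for all $N\ge2$, $\a>0$, $I\in\R^{N-1}_{\ge0}$ and $\xi\in\R^{N-1}$,
\[
\langle\partial_I^2H_\a(I)\xi,\xi\rangle\ \ge\ c\sum_{k=1}^{N-1}\frac{\xi_k^2}{(1+h_k)(N+h_k)} .
\]
\end{theorem}

\emph{Related work:} The proof in \cite{HK3} rests on a nondegeneracy theorem of Krichever, in the form given by Bikbaev and Kuksin \cite{BK}. We do not use that theorem. For the KdV equation, Korotyaev and Kuksin \cite{KK} studied the Hamiltonian as a function of the actions by means of the conformal map of Marchenko and Ostrovskii \cite{MO}. Huang \cite{Hu} recently proved that the Hessian of its nonlinear part is negative definite at every finite-gap action, including the directions which open closed gaps. This is a KdV counterpart of the qualitative part of Theorem \ref{main}. Our formula for the Hessian is a relative of the residue formulas for third derivatives of prepotentials \cite{Kr,MMM}. The main new ingredients are the estimates of section \ref{estimates}, which are uniform in $N$ and in the $h_k$.

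The passage from the periodic to the Dirichlet lattice is that of \cite{H1}. Given Theorem \ref{main}, the proof of Theorem \ref{nekh} adapts known methods. It uses averaging along periodic orbits \cite{Lo,LN}, in Cartesian coordinates as in the theory of elliptic equilibria \cite{FGB,Ni,Po}, and the resonance crossing argument of Bounemoura and Marco \cite{BM}, to whom the exponents are due.

\emph{Outline of the paper:} Section \ref{spectra} collects the spectral theory. In section \ref{squares} the Hessian and its inverse are written as sums of squares, whose terms are estimated in section \ref{estimates}. Theorems \ref{main} and \ref{pointwise} and Corollary \ref{nondeg} are proved in section \ref{convexity}, and Theorem \ref{nekh} in section \ref{perturbations}. In sections \ref{spectra}--\ref{convexity}, $c$ and $C$ denote positive absolute constants.

\section{Spectra and conformal maps}\label{spectra}

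The Flaschka variables are $b_j=-p_j$ and $a_j=\a e^{(q_j-q_{j+1})/2}$. Multiplying them by $t>0$ multiplies $\a$ and $I$ by $t$ and the energy by $t^2$. It changes neither the $h_k$ nor the Hessian. We therefore take $\a=1$ and write $H=H_1$ and $E=H-N$.

\emph{Discriminant and actions:} We use the following facts from \cite{HK1,HK2}. The discriminant of $a_{j-1}y_{j-1}+b_jy_j+a_jy_{j+1}=\l y_j$, that is, the trace of the monodromy matrix, is a polynomial
\begin{equation}\label{disc}
\Delta(\l)=\l^N-H\l^{N-2}+\dots
\end{equation}
The zeros of $\Delta^2-4$ are real and satisfy $\l_1<\l_2\le\l_3<\dots<\l_{2N-2}\le\l_{2N-1}<\l_{2N}$. The intervals $[\l_{2k-1},\l_{2k}]$ are the bands. Each gap $G_k=[\l_{2k},\l_{2k+1}]$, $1\le k\le N-1$, contains exactly one zero $\tau_k$ of $\Delta'$, which is simple. The Birkhoff map is a real analytic canonical diffeomorphism of the phase space onto $\R^{2N-2}$, and
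\begin{equation}\label{action}
I_k=\frac1\pi\int_{G_k}\arcosh|\Delta/2|\,d\l .
\end{equation}
The coefficients of $\Delta$ Poisson commute with the actions. Hence $\Delta$ depends only on $I$, continuously on the closed quadrant and analytically on the open one. The $\l_j$ and the $h_k$ are continuous on the closed quadrant. We put $h=\max_kh_k$.

\emph{The comb:} Let $R=\sqrt{\Delta^2-4}$ be the branch on the complement of the bands with $R\sim\Delta$ at infinity. The quasimomentum
\[
\theta(\l)=u+iv=i\int_{\l_1}^\l\frac{\Delta'}R\,d\l,\qquad\Delta=2(-1)^N\cos\theta,
\]
maps the upper half plane conformally onto the comb
\[
K=\{0<u<N\pi,\ v>0\}\setminus\bigcup_{k}\{u=k\pi,\ 0<v\le h_k\},
\]
see \cite{MO,Pe}. The bands go to the bottom $v=0$, and the two unbounded intervals go to the walls $u=0$ and $u=N\pi$. The gap $G_k$ goes to the $k$-th slit, and $\tau_k$ to its tip $\theta_k=k\pi+ih_k$.

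The function $v$ is $N$ times the Green function of the complement of the bands with pole at infinity. On the real axis off the bands, $v=\arcosh|\Delta/2|$ and $v'=\Delta'/R$. In the upper half plane, $v$ is the Poisson integral of its boundary values. We regard functions of $\l$ also as functions on $K$. We write $y=\im\l$ and denote the Laplacian on $K$ by $\nabla^2$.

The variable $\hat\l=-2\cos(\theta/N)$ maps the half strip without slits onto the upper half plane. Comparing \eqref{disc} with the Chebyshev polynomial $2(-1)^N\cos\theta=\hat\l^N-N\hat\l^{N-2}+\dots$ gives the convergent expansion at infinity
\begin{equation}\label{hydro}
\l=\hat\l+\frac E{N\hat\l}+O(\hat\l^{-2}).
\end{equation}

\emph{From here to the end of section \ref{estimates}, all actions are assumed positive.} Define
\[
\nu_m=-\frac1{v''(\tau_m)}>0,\qquad P_{km}=-\frac1\pi\int_{G_k}\frac{v'(\l)}{\l-\tau_m}\,d\l\qquad(1\le k,m\le N-1).
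\]
For $\s\in\R^{N-1}$, let $\s(\l)$ be equal to $\s_k$ on $G_k$ and to $0$ on the rest of $\R$.

\begin{lemma}\label{matrix}
For every $\s\in\R^{N-1}$,
\begin{equation}\label{PT}
(P^T\s)_m=\frac1\pi\int_\R\frac{(\s_m-\s(\l))\,v(\l)}{(\l-\tau_m)^2}\,d\l .
\end{equation}
The matrix $P$ is invertible, and $P^{-1}$ has nonnegative entries.
\end{lemma}

\begin{proof}
For $k\ne m$, integration by parts gives $\pi P_{km}=-\int_{G_k}v\,(\l-\tau_m)^{-2}d\l$. Since $\theta'(\tau_m)=0$, we have $\partial_yv(\tau_m)=0$. By the Poisson formula this means $\int_\R(v-h_m)(\l-\tau_m)^{-2}d\l=0$, or $\int_\R v'\,(\l-\tau_m)^{-1}d\l=0$. Therefore
\[
\pi P_{mm}=\int_{\R\setminus G_m}\frac{v'\,d\l}{\l-\tau_m}=\int_{\R\setminus G_m}\frac{v\,d\l}{(\l-\tau_m)^2},
\]
and \eqref{PT} follows. The off-diagonal entries of $P$ are negative. Moreover $P_{mm}>\sum_{k\ne m}|P_{km}|$, because $v>0$ on the two unbounded intervals. The Neumann series now gives the last claim.
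\end{proof}

We can thus define positive numbers $w_m$ and $\eta_m$, and a rational function $V$, by
\[
w=P^{-1}I,\qquad\eta_m=\frac{w_m}{\nu_m},\qquad V(\l)=\l-\sum_m\frac{w_m}{\l-\tau_m}.
\]
They satisfy
\begin{equation}\label{V}
\frac1\pi\int_{G_k}Vv'\,d\l=-I_k+(Pw)_k=0,\qquad(Vv')(\tau_m)=\eta_m .
\end{equation}

\section{The Hessian as a sum of squares}\label{squares}

\begin{prop}\label{hessian}
For $z,\s\in\R^{N-1}$ and $\kappa_m=\sqrt{\nu_m}\,(P^T\s)_m$,
\begin{align}
\langle\partial_I^2H\,Pz,Pz\rangle&=\frac1N\sum_m\frac{\eta_m}{\nu_m}z_m^2,\label{hess}\\
\langle(\partial_I^2H)^{-1}\s,\s\rangle&=N\sum_m\frac{\kappa_m^2}{\eta_m}.\label{invhess}
\end{align}
\end{prop}

\begin{proof}
Let $\delta$ denote differentiation with respect to $t$ along a line $I+t\xi$. By \eqref{disc}, $\delta\Delta$ has degree at most $N-2$. So at $t=0$ we can write
\[
\delta\Delta=-Z\Delta',\qquad Z=\sum_m\frac{z_m}{\l-\tau_m}.
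\]
Differentiating \eqref{action} gives $\pi\xi_k=\int_{G_k}\delta\Delta\,d\l/R$, that is, $\xi=Pz$. Write this integral as a contour integral around $G_k$ and differentiate once more. We find that
\[
\Big(\frac{\delta^2\Delta}R-\frac{\Delta(\delta\Delta)^2}{R^3}\Big)d\l
\]
has zero period around every gap. Subtracting $d(Z^2\Delta'/R)$, we obtain the same for
\[
\Xi=\big(\delta^2\Delta-(Z^2\Delta')'\big)\frac{d\l}R .
\]
By \eqref{V}, the differential $\Omega=V\Delta'\,d\l/R$ also has zero period around every gap.

Consider both differentials on the compact Riemann surface of $R$, which has genus $N-1$. The only poles of $\Xi$ lie over the $\tau_m$, and the only poles of $\Omega$ lie over $\infty$. On the first sheet we have, using $R'(\tau_m)=0$ and $(\Delta''/R)(\tau_m)=-1/\nu_m$,
\begin{align*}
\Xi&=\Big(-\frac{z_m^2}{\nu_m(\l-\tau_m)^2}+O(1)\Big)d\l,&\Omega&=\big(\eta_m+O(\l-\tau_m)\big)d\l&&\text{at }\tau_m,\\
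\Xi&=\Big(-\frac{\delta^2H}{\l^2}+O(\l^{-3})\Big)d\l,&\Omega&=\big(N+O(\l^{-2})\big)d\l&&\text{at }\infty .
\end{align*}
Both differentials change sign under the sheet exchange, and neither has residues. The cycles around the gaps form one half of a canonical homology basis. Hence, by Riemann's bilinear relation, the residues of $(\int\Omega)\,\Xi$ add up to zero. The two sheets contribute equally, so
\[
N\delta^2H-\sum_m\eta_mz_m^2/\nu_m=0 .
\]
This is \eqref{hess}. Inverting the corresponding matrix identity gives \eqref{invhess}.
\end{proof}

The numbers $\kappa_m$ have a meaning on the comb. Let $\phi_k$ be the Poisson integral of $v\mathbf 1_{G_k}$, and put
\[
\phi=\sum_k\s_k\phi_k,\qquad f_m=\s_mv-\phi .
\]
Then $\phi$ is harmonic in $K$, equals $\s_kv$ on the $k$-th slit, and vanishes on the bottom and on the walls. Both $\phi$ and $\nabla\phi$ are $O(e^{-v/N})$ as $v\to\infty$. The function $f_m$ vanishes on $G_m$, and \eqref{PT} says that $\partial_yf_m(\tau_m)=(P^T\s)_m$. Since $\theta-\theta_m=-\frac i{2\nu_m}(\l-\tau_m)^2+\dots$, we obtain
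\begin{equation}\label{tip}
f_m=\im\Big(\kappa_m\sqrt{2i(\theta-\theta_m)}+\dots\Big)\qquad\text{near }\theta_m .
\end{equation}
Here the root has positive imaginary part, and the dots stand for a convergent series in its higher powers.

\section{Estimates on the comb}\label{estimates}

We first estimate the weights $\eta_m$ and then the tip coefficients $\kappa_m$.

\begin{prop}\label{weights}
Let $L(v)=N\coth(v/N)-N^2/v$. For every $m$,
\[
\frac{cNh_m}{N+h_m}\le L(h_m)\le\eta_m\le\frac{Nh}{N+h}.
\]
\end{prop}

\begin{proof}
The first inequality holds because $\coth t-1/t\asymp t/(1+t)$ for $t>0$.

\emph{Step 1: the upper bound.} As $v/N$ is a Green function, $\Delta'/R=N\int(\l-t)^{-1}d\mu(t)$, where $\mu$ is the equilibrium measure of the bands. Hence $g=R/\Delta'$ maps the upper half plane into itself. It behaves like $\l/N$ at infinity, and it equals $1/v'$ on the gaps, with residue $-\nu_m$ at $\tau_m$. By the Herglotz representation,
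\begin{equation}\label{herglotz}
g=\frac\l N-\sum_m\frac{\nu_m}{\l-\tau_m}+g_0,
\end{equation}
where $\im g_0\ge0$ and $g_0$ is real and nondecreasing on each gap. Multiply \eqref{herglotz} by $v'$ and integrate over $G_k$. Since $\int_{G_k}g_0v'\,d\l=-\int_{G_k}v\,dg_0\le0$, we get
\[
\frac{\pi I_k}h\le|G_k|\le-\frac{\pi I_k}N+\pi(P\nu)_k .
\]
Applying $P^{-1}$ gives $(1/h+1/N)w_m\le\nu_m$, which is the upper bound.

\emph{Step 2: an inequality for $y$.} Put $T(v)=N\tanh(v/N)$. We claim that
\begin{equation}\label{Y}
Y:=Ty_v-y\ge0\quad\text{in }K .
\end{equation}
We have $\partial_v\l=i/\theta'=g$, so \eqref{herglotz} gives $y_v\ge y/N$. Therefore $Y\ge-(1-\tanh(v/N))\,y$. The right side tends to $0$ at the boundary of $K$. It also tends to $0$ at infinity, where $y=O(e^{v/N})$. From $\nabla^2y=0$ and $T'=1-T^2/N^2$ one finds $\nabla^2Y=2(T'/T)Y_v$. By the strong maximum principle $Y$ has no negative minimum, and \eqref{Y} follows.

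Let $\mathcal D=\nabla^2-\frac2v\partial_v$ and $F(v)=vL(v)$. Differentiation shows that $L'>0$ and $F''-2F'/v=-2vL'/T$. Consequently
\begin{equation}\label{sub}
\mathcal D(Fy)=\Big(F''-\frac{2F'}v\Big)y+2vL'y_v=\frac{2vL'}T\,Y\ge0 .
\end{equation}

\emph{Step 3: comparison.} Integrating from $\theta=0$, define
\[
\Theta=\int V\,d\theta,\qquad\Psi=\im\int\Theta\,d\theta-v\re\Theta .
\]
Then
\begin{equation}\label{dPsi}
d\Psi=\im\Theta\,du-v\,d\re\Theta .
\end{equation}
We have $\Psi_v=v\im V$ and $\nabla^2\Psi=2\im V$, so $\mathcal D\Psi=0$. Both $\Theta$ and $\Psi$ are continuous on the closed upper half plane. On the real axis off the bands, $u$ and $\re\Theta$ are locally constant. On the bands $v=0$, and $\im\Theta=0$ by \eqref{V}. Thus \eqref{dPsi} shows that $\Psi=0$ on the boundary of $K$.

To find $\Psi$ at infinity, put $\Lambda=-e^{-i\theta/N}$. By \eqref{hydro}, $\l-\Lambda$ and $V-\Lambda$ are power series in $1/\Lambda$ without constant term. Two integrations give
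\[
\Psi=(Nv-N^2)\im\Lambda+A_1u+A_2+O(ve^{-v/N})
\]
with real constants $A_1,A_2$. These are zero, since $\Psi$ and $\im\Lambda$ vanish on both walls. As $F=Nv-N^2+O(ve^{-2v/N})$, we conclude that $\Psi-Fy$ tends to $0$ at infinity. It also vanishes on the boundary. By \eqref{sub} and the maximum principle, $\Psi\ge Fy$.

Now compare the normal derivatives at $\l=\tau_m$. At this point $du=0$, and $d\Theta=i\eta_m\,d\l$ by \eqref{V}. So \eqref{dPsi} gives $\partial_y\Psi(\tau_m)=h_m\eta_m$. Hence $h_m\eta_m\ge F(h_m)=h_mL(h_m)$.
\end{proof}

\begin{prop}\label{tips}
Put $\|\s\|_*^2=\sum_k(1+h_k)(N+h_k)\s_k^2$. Then
\[
\sum_m\Big(1+\frac N{h_m}\Big)\kappa_m^2\le C\|\s\|_*^2 .
\]
\end{prop}

\begin{proof}
The function $\chi=\phi/v$ satisfies $\operatorname{div}(v^2\nabla\chi)=0$ in $K$. It equals $\s_k$ on the $k$-th slit and vanishes on the walls. Double integrals below are taken over $K$ with respect to $du\,dv$.

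\emph{Step 1: a barrier.} Put $z=\theta-k\pi$ and $s=\sqrt{z^2+h_k^2}$, with $s\sim z$ at infinity. The function $\beta_k=\im s$ is positive and harmonic in the upper half plane minus the $k$-th slit, and it vanishes on the boundary of that domain. Since $z$ and $s$ lie in the same quadrant, $|z+s|^2\ge|z|^2+|s|^2\ge\max(|z|^2,h_k^2)$. From $z-s=-h_k^2/(z+s)$ we get
\begin{equation}\label{barrier}
0\le v-\beta_k=\frac{h_k^2(v+\beta_k)}{|z+s|^2}\le\frac{2vh_k^2}{\max(|z|^2,h_k^2)} .
\end{equation}
A nonnegative harmonic function dominates the Poisson integral of its boundary values. Hence $\phi_k\le v-\beta_k$, and so $\phi_k/v\le4h_k^2/(|z|^2+h_k^2)$. Moreover $\sum_k\phi_k\le v$, so that $\chi^2\le\sum_k\s_k^2\phi_k/v$ by the Cauchy--Schwarz inequality. For each $v>0$ it follows that
\begin{equation}\label{line}
\int_0^{N\pi}\chi(u,v)^2\,du\le4\pi\sum_k\s_k^2\min(h_k,h_k^2/v).
\end{equation}

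\emph{Step 2: slits with $h_m<1$.} The half disc $D_m=\{|\theta-m\pi|<3,\ v>0\}$ meets no other slit and no wall. Since $f_m$ vanishes on the $m$-th slit, $|f_m|$ is subharmonic in $D_m$. It also vanishes on the diameter. Apply the Poisson formula for the concentric half discs with radii between $5/2$ and $3$, and average over the radius. This gives
\[
|f_m|\le CA_mv\quad\text{for }|\theta-m\pi|\le2,\qquad\text{where }A_m^2=\iint_{D_m}f_m^2 .
\]
On the arc $|\theta-m\pi|=2$ we have $v\le2\beta_m$ by \eqref{barrier}. By the maximum principle, $|f_m|\le CA_m\beta_m$ inside this arc. As $t\downarrow0$, we have $\beta_m(\theta_m+it)\sim\sqrt{2h_mt}$, while $f_m(\theta_m+it)=\kappa_m\sqrt{2t}+O(t)$ by \eqref{tip}. Hence $\kappa_m^2\le Ch_mA_m^2$. Each point lies in at most two of the $D_m$, so \eqref{line} gives
\[
\sum_{h_m<1}\Big(1+\frac N{h_m}\Big)\kappa_m^2\le CN\sum_mA_m^2\le CN\sum_k(1+h_k)\s_k^2\le C\|\s\|_*^2 .
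\]

\emph{Step 3: a Rellich identity.} Let $X(v)$ be the continuous function which is $0$ for $v\le\frac12$, affine on $[\frac12,1]$, and equal to $1+N/v$ for $v\ge1$. Consider the vector field
\[
\mathbf F=v^2X\,\big(-2\chi_u\chi_v,\ \chi_u^2-\chi_v^2\big).
\]
Since $\nabla^2\chi=-2\chi_v/v$,
\[
\operatorname{div}\mathbf F=(2vX+v^2X')\chi_u^2+(2vX-v^2X')\chi_v^2 .
\]
There is no flux through the slits and the walls, because $\chi_v=0$ on them. The field vanishes near the bottom and decays exponentially at infinity.

Near $\theta_m$ write $f_m=\im\Phi$, with $\Phi$ the series in \eqref{tip}. Then
\[
\Phi'^2=\frac{i\kappa_m^2}{2(\theta-\theta_m)}+O(|\theta-\theta_m|^{-1/2}),\qquad
\mathbf F=-X(h_m)\big(\im\Phi'^2,\re\Phi'^2\big)+O(1).
\]
The flux of $\mathbf F$ out of a small disc around $\theta_m$ therefore tends to
\[
\lim X(h_m)\re\oint\Phi'^2\,d\theta=-\pi X(h_m)\kappa_m^2 .
\]
The divergence theorem gives $\pi\sum_mX(h_m)\kappa_m^2=\iint\operatorname{div}\mathbf F$, and hence
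\begin{equation}\label{rellich}
\sum_{h_m\ge1}\Big(1+\frac N{h_m}\Big)\kappa_m^2\le C\iint_{v\ge1/2}(N+v)|\nabla\chi|^2 .
\end{equation}

\emph{Step 4: an energy estimate.} Let
\[
\tilde\chi=\sum_k\s_k\,(1-|u-k\pi|)_+\,\min\Big(1,\Big(2-\frac v{1+h_k}\Big)_+\Big).
\]
This function agrees with $\chi$ on the slits and the walls. Its summands have disjoint supports, so
\[
\iint(N+v)\big(|\nabla\tilde\chi|^2+\tilde\chi^2\big)\le C\|\s\|_*^2 .
\]
Let $\rho(v)$ be the continuous function which is $0$ for $v\le\frac14$, affine on $[\frac14,\frac12]$, and equal to $\sqrt{N+v}/v$ for $v\ge\frac12$. Then $v^2\rho^2\le C(N+v)$ and $v^2\rho'^2\le C(N+v)/v^2$. By \eqref{tip}, $\nabla\chi$ is square integrable near the tips. We may thus test the equation for $\chi$ with $\rho^2(\chi-\tilde\chi)$. With the Cauchy--Schwarz inequality and \eqref{line}, this yields
\begin{align*}
\iint v^2\rho^2|\nabla\chi|^2&\le2\iint v^2\rho^2|\nabla\tilde\chi|^2+8\iint v^2\rho'^2(\chi-\tilde\chi)^2\\
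&\le C\|\s\|_*^2+C\sum_k\s_k^2\int_{1/4}^\infty\frac{N+v}{v^2}\min(h_k,h_k^2/v)\,dv .
\end{align*}
The last integral is at most $4Nh_k+4h_k^2$. So the right side of \eqref{rellich} is at most $C\|\s\|_*^2$. Together with Step 2, this proves the proposition.
\end{proof}

Sharpness will follow from a lower bound for the slit next to a wall.

\begin{lemma}\label{wall}
If $\s_1=1$ and $\s_k\le1$ for all $k$, then $\kappa_1\ge c\sqrt{h_1(1+h_1)}$.
\end{lemma}

\begin{proof}
First let $N=2$. Then $\Delta=\l^2-2\cosh h_1$, $\tau_1=0$ and $\nu_1=\sinh h_1$. The gap is $[-d,d]$ with $d=2\sinh(h_1/2)$. With $r=\tanh(h_1/2)$,
\[
P_{11}=\frac{4r}{\pi d}\int_0^1\frac{dt}{\sqrt{(1-t^2)(1-r^2t^2)}}\ge\frac{4r}{\pi d}\int_0^1\frac{dt}{1-r^2t^2}=\frac{2h_1}{\pi d}.
\]
Hence $\kappa_1^2=\nu_1P_{11}^2\ge2\pi^{-2}h_1^2\coth(h_1/2)\ge ch_1(1+h_1)$. Denote the function $f_1$ of this case by $f^\circ$. It is the Poisson integral of the data $v$ on the two walls and $0$ elsewhere.

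For general $N$, the set $K\cap\{u<2\pi\}$ is the comb just considered. The function $f_1=v-\phi$ is nonnegative and equals $v$ on the left wall. Therefore $f_1(u,v)+f_1(2\pi-u,v)\ge f^\circ(u,v)$ on this set. Taking $u=\pi$ and using \eqref{tip}, we see that $\kappa_1$ is at least half of its value for $N=2$.
\end{proof}

\section{Convexity of the periodic and the Dirichlet lattice}\label{convexity}

From now on actions are allowed to vanish.

\begin{proof}[Proof of Theorem \ref{pointwise}]
On the open quadrant the Hessian is positive definite by \eqref{hess}. By \eqref{invhess} and Propositions \ref{weights} and \ref{tips},
\[
\langle(\partial_I^2H)^{-1}\s,\s\rangle\le C\sum_m\Big(1+\frac N{h_m}\Big)\kappa_m^2\le C\|\s\|_*^2 .
\]
Inversion reverses the order of positive definite matrices, which gives the claim on the open quadrant. Both sides of the claimed inequality are continuous in $I$, so it holds on the closed quadrant.
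\end{proof}

It remains to relate the heights to the energy.

\begin{lemma}\label{energy}
For every $I\in\R_{\ge0}^{N-1}$ we have $h\le CN\ell$. If $I_k=0$ for all $k\notin\{1,N-1\}$, then also $N\ell\le C(1+h)$.
\end{lemma}

\begin{proof}
In the $\hat\l$-plane the slits become the arcs
\[
t\mapsto-2c_k\cosh t+2is_k\sinh t\quad(0<t\le h_k/N),\qquad c_k=\cos\tfrac{k\pi}N,\ \ s_k=\sin\tfrac{k\pi}N .
\]
By \eqref{hydro}, their union $A$ has half-plane capacity $E/N$. Let $U$ be the union of the discs which have their center in $A$ and are tangent to the real axis. By the theorem of Lalley, Lawler and Narayanan \cite{LLN}, the half-plane capacity of a bounded hull $A$ is comparable to the area $|U|$, with absolute constants. Thus $E\asymp N|U|$.

Put $t_0=h/N$ and $M=\int_0^{t_0}\sinh^2t\,dt\le\sinh^2t_0$, and choose $k$ with $h_k=h$. The set $U$ contains the region under the $k$-th arc, of area $4s_k|c_k|M$. It also contains a disc of area $4\pi s_k^2\sinh^2t_0\ge4s_k^2M$. Hence $|U|\ge2s_kM\ge4M/N$ and $E\ge cM$. Since $\log(1+M^{1/3})\asymp t_0$, the first claim follows.

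In the second case $U$ lies in two rectangles of height $4s_1\sinh t_0$ and width $2(\cosh t_0-1)+4s_1\sinh t_0$. As $s_1\le\pi/N$,
\[
E\le C\sinh t_0\Big(\cosh t_0-1+\frac{\sinh t_0}N\Big)\le C\big(e^{t_0+1/N}-1\big)^3 .
\]
This gives $\ell\le C(t_0+1/N)$.
\end{proof}

We use two results of \cite{H1} on the reflection $S:(q_j,p_j)\mapsto-(q_{N-j},p_{N-j})$. First, $S$ replaces $\Delta(\l)$ by $(-1)^N\Delta(-\l)$. Second, in the coordinates $\zeta_k=(x_k-iy_k)/\sqrt2$ it acts by
\begin{equation}\label{S}
\zeta_k\circ S=-e^{4\pi ik/N}\zeta_{N-k}.
\end{equation}
In particular, if $I_k=I_{N-k}$ for all $k$, then $v$ is even on the real axis.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Periodic lattice.} The lower bound follows from Theorem \ref{pointwise} and the first part of Lemma \ref{energy}.

For the upper bound, let $\s$ be the indicator vector of the set $\{1,N-1\}$, and consider $I=t\s+s(1,\dots,1)$ with $t,s>0$. Here $v$ is even, so $P$, $\nu$ and $\eta$ are invariant under the reflection $k\mapsto N-k$ of the indices. In particular $(P\s)_1=(P\s)_{N-1}=(P^T\s)_1$. Put $\xi=P\s/(P\s)_1$. By \eqref{hess}, Proposition \ref{weights} and Lemma \ref{wall},
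\[
\langle\partial_I^2H(I)\xi,\xi\rangle\le\frac{2\eta_1}{N\kappa_1^2}\le\frac{Ch}{(N+h)\,h_1(1+h_1)} .
\]
Let $s\downarrow0$. By \eqref{PT}, $(P^T\s)_1\ge\frac1\pi\int_{-\infty}^{\l_1}v\,(\l-\tau_1)^{-2}d\l$, which stays away from zero. For $k\ne m$ we have $|P_{km}|\le I_k/\operatorname{dist}(G_k,G_m)^2$, and the bands keep a positive length. Hence $\xi\to\s$. In the limit $h=h_1>0$, so
\begin{equation}\label{upper}
\langle\partial_I^2H(t\s)\s,\s\rangle\le\frac C{(1+h)(N+h)}\le C\,\mm(N,E),
\end{equation}
by the second part of Lemma \ref{energy}. By continuity this also holds at $t=0$. Since $H_{Toda}$ is proper, the ray $\{t\s:t\ge0\}$ meets every energy surface. This proves the upper bound.

\emph{Dirichlet lattice.} Let $N=2N'+2$ and $\a=\g$. The odd extension $(q_{N-j},p_{N-j})=-(q_j,p_j)$ identifies the Dirichlet phase space with the fixed point set of $S$. It pulls back $H_{Toda}$ to $2H^{(D)}_{Toda}$, and the symplectic form to twice the Dirichlet one. By \eqref{S}, on the fixed point set $\zeta_{N/2}=0$, and $\zeta_{N-k}$ is a constant unimodular multiple of $\zeta_k$. So on this set the symplectic form is also twice the standard form in $(x_k,y_k)_{k\le N'}$. These are therefore the Birkhoff coordinates of the Dirichlet lattice, and
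\begin{equation}\label{embed}
\Hg(I)=\tfrac12H_\g(\iota I),\qquad\iota I=(I_1,\dots,I_{N'},0,I_{N'},\dots,I_1).
\end{equation}
Thus $\langle\partial_I^2\Hg(I)\xi,\xi\rangle=\frac12\langle\partial_I^2H_\g(\iota I)\,\iota\xi,\iota\xi\rangle$ with $|\iota\xi|^2=2|\xi|^2$. The map $\iota$ sends $\Sigma_E$ into the periodic energy surface with parameter $2E$, and $\mm(N,2E)\asymp\mm(N',E)$. The lower bound follows from the periodic case. The upper bound follows from \eqref{upper}, because $\s=\iota(1,0,\dots,0)$.
\end{proof}

\begin{remark}
By \eqref{embed} and the expansion of $H_\a$ at the origin stated in \cite{HK3},
\[
\Hg(I)=(N'+1)\g^2+2\g\sum_k I_k\sin\frac{k\pi}{2N'+2}+\frac1{8(N'+1)}\sum_kI_k^2+O(|I|^3).
\]
These coefficients refer to the form $\sum dq_j\wedge dp_j$. They differ by constant factors from those printed in \cite{H1}, where a rescaled embedding is used.
\end{remark}

\begin{proof}[Proof of Corollary \ref{nondeg}]
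Let $\omega$ be the frequency map. Its differential is positive definite on the closed quadrant, which is convex. Hence $\langle\omega(I)-\omega(J),I-J\rangle>0$ for $I\ne J$, and $\omega$ is injective. The components of $\omega(0)$ are positive, so taking $J=0$ shows that $\omega$ never vanishes. If $\langle\omega,\xi\rangle=0$ and $\partial_I\omega\,\xi$ is a multiple of $\omega$, then $\langle\partial_I\omega\,\xi,\xi\rangle=0$, and so $\xi=0$. This is isoenergetic nondegeneracy. The same arguments apply on each face.
\end{proof}

\section{Perturbations on the entire phase space}\label{perturbations}

In this section constants depend on the data fixed in Theorem \ref{nekh}, and the notation of sections \ref{spectra}--\ref{estimates} is no longer in use. We work in the coordinates $\zeta_{\pm k}=(x_k\mp iy_k)/\sqrt2$, so that $I_k=\zeta_k\zeta_{-k}$.

By conservation of energy, the solutions under consideration stay in $\{H_0\le E_0+2\e\}$. By Theorem \ref{main}, $H_0$ is analytic and uniformly convex on a fixed neighborhood \emph{in $\R^n$} of the corresponding set of actions. This matters because the resonant point $I^*$ below may lie outside the quadrant.

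\begin{lemma}\label{local}
There are $\mu_0,c,C>0$ with the following property. Let $I^0=I(t_0)$ along such a solution. Suppose that $T\ge1$, $\omega^*\in\frac{2\pi}T\Z^n$ and
\[
T|\omega(I^0)-\omega^*|\le\mu,\qquad T\sqrt\e\le\mu,\qquad\mu\le\mu_0 .
\]
Then $|I(t)-I^0|\le C\mu$ for $|t-t_0|\le e^{c/\mu}$.
\end{lemma}

\begin{proof}
Let $t_0=0$. We will fix a small $\delta\le\frac12$, and then take $\mu_0$ small in terms of $\delta$. Until $\delta$ is fixed, constants do not depend on it. Put $r=\mu/(\delta T)$, so that $\e\le\delta^2r^2$. By the inverse function theorem there is $I^*\in\R^n$ with $\omega(I^*)=\omega^*$ and $|I^*-I^0|\le C\delta r<r$. Up to an additive constant, $H_0=H_*+g$. Here $H_*=\langle\omega^*,I\rangle$, and $g$ vanishes to second order at $I^*$.

\emph{Domains and norms.} For $1\le s\le3$ and a small fixed $\rho>0$, let
\[
D_s=\big\{\zeta\in\C^{2n}:\ |I_k-I_k^*|<sr,\ \ |\zeta_{\pm k}|<(I_k^0)^{1/2}+s\rho\ \text{ for all }k\big\}.
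\]
On $D_3$ we have $|\zeta_k-\overline{\zeta_{-k}}|^2=|\zeta_k|^2+|\zeta_{-k}|^2-2\re I_k\le C(\rho+r)$. So $D_3$ is close to the real torus $I=I^0$, and $f$ and $g$ are holomorphic on a neighborhood of $D_3$ of fixed width. Let $\varphi$ range over the $3n$ functions $(I_k-I_k^*)/r$ and $\zeta_{\pm k}/\rho$, and put
\[
\|F\|_s=\sup_{D_s}\max\Big(\frac{|F|}r,\ \max_\varphi|\{\varphi,F\}|\Big).
\]
Since $\{I_k,g\}=0$, $|\partial_Ig|\le Cr$ and $\e\le r^2$, we have $\|g+f\|_3\le C_1r$ for some constant $C_1$.

The flow of a function $G$ changes each $\varphi$ with speed at most $\|G\|_s$. It therefore maps $D_{s-d}$ into $D_s$ for complex times $|t|<d/\|G\|_s$. Cauchy's estimate in $t$ gives $\sup_{D_{s-d}}|\{A,G\}|\le d^{-1}\|G\|_s\sup_{D_s}|A|$ for holomorphic $A$. By the Jacobi identity, $\|\{F,G\}\|_{s-d}\le\frac2d\|F\|_s\|G\|_s$. Using this $j$ times with $d/j$ in place of $d$, and writing $\operatorname{ad}_GF=\{F,G\}$, we get
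\begin{equation}\label{lie}
\frac1{j!}\|\operatorname{ad}_G^jF\|_{s-d}\le\Big(\frac{2e\|G\|_s}d\Big)^j\|F\|_s .
\end{equation}

\emph{Averaging.} The flow $X^t$ of $H_*$ is $T$-periodic and preserves the domains and the norms. Put $m=\lfloor\delta/(16eC_1Tr)\rfloor=\lfloor\delta^2/(16eC_1\mu)\rfloor$ and $d=1/m$. Consider a Hamiltonian $H_*+Z+R$ on $D_s$ with $\{H_*,Z\}=0$, $\|Z\|_s\le2C_1r$ and $\|R\|_s\le C_1r$. Set
\[
\bar R=\frac1T\int_0^TR\circ X^t\,dt,\qquad G=\frac1T\int_0^Tt\,(R-\bar R)\circ X^t\,dt .
\]
Then $\{H_*,G\}=\bar R-R$ and $\|G\|_s\le T\|R\|_s$, so that $2e\|G\|_s/d\le\delta/8$. The time-one map of $G$ transforms the Hamiltonian into $H_*+(Z+\bar R)+R_+$, where
\[
R_+=\sum_{j\ge1}\frac1{j!}\operatorname{ad}_G^j\Big(Z+R+\frac{\bar R-R}{j+1}\Big).
\]
By \eqref{lie}, $\|R_+\|_{s-d}\le4emT\|R\|_s\cdot4C_1r\le\delta\|R\|_s$.

Start with $Z=0$ and $R=g+f$ on $D_3$, and perform $m$ steps. The bounds on $Z$ and $R$ persist, since the remainders decrease geometrically. The first average is $g+\bar f$. We obtain a real canonical map $D_2\to D_3$ which brings the Hamiltonian to the form $H_*+Z+R$ with
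\[
\{H_*,Z\}=0,\qquad\|R\|_2\le C_1r\delta^m,\qquad\sup_{D_2}|Z+R-g|\le C\delta r^2 .
\]
This map changes each $\varphi$ by at most $2C_1Tr\le\delta$. Running the flows backwards shows that its image contains $D_1$, and hence the initial point.

\emph{Confinement.} Let $J(t)$ denote the actions in the new coordinates, so that $|J(0)-I^*|\le C\delta r$. As long as $|J(t)-I^*|\le r$, the real solution lies in $D_2$, and $|\dot H_*|=|\{H_*,R\}|\le Cr^2\delta^m$. For $|t|\le\delta^{1-m}$, conservation of energy and convexity then give
\[
c|J(t)-I^*|^2\le g(J(t))\le g(J(0))+C\delta r^2\le C\delta r^2 .
\]
Fix $\delta$ so small that this implies $|J(t)-I^*|\le r/2$. Then this bound holds for all $|t|\le\delta^{1-m}$. Since $r\le\mu/\delta$ and $m-1\ge c/\mu$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nekh}]
It suffices to consider $t\ge0$. Number the actions so that $|\omega_1(I(0))|$ is maximal. By Corollary \ref{nondeg} and compactness, $|\omega_1|\ge c$ on a ball of fixed radius around $I(0)$, and the map
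\[
I\mapsto(H_0,\ \omega_2/\omega_1,\dots,\omega_n/\omega_1)
\]
has a uniformly Lipschitz inverse there. Put $Q=\lceil\e^{-b}\rceil$. Let $t_0\in[0,\infty]$ be the first time at which one of the numbers $Q\omega_k/\omega_1$, $k\ge2$, is an integer. Up to this time each ratio varies by at most $1/Q$, and $H_0$ varies by at most $2\e$. Hence the actions stay in the ball, and $|I(t)-I(0)|\le C\e^b$ for $t\le t_0$.

Suppose that $t_0<\infty$, and put $\mu_1=(Q\sqrt\e)^{1/(n-1)}\le2\e^a$. Apply Dirichlet's approximation theorem to the other $n-2$ numbers $Q\omega_k/\omega_1$ at time $t_0$. It gives an integer $1\le j\le\mu_1^{2-n}$ such that all the numbers $jQ\omega_k/\omega_1$ are within $\mu_1$ of integers. (For $n=2$ take $j=1$.) With $T=2\pi jQ/|\omega_1|$, the vector $T\omega(I(t_0))$ is within $C\mu_1$ of $2\pi\Z^n$, and $T\sqrt\e\le C\mu_1$. For small $\e$ we also have $T\ge1$.

Lemma \ref{local} with $\mu=C\e^a$ now gives $|I(t)-I(t_0)|\le C\e^a$ for $|t-t_0|\le\exp(c\e^{-a})$. Since $a\ge b$, this proves the theorem.
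\end{proof}

\end{document}
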